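\documentclass[a4paper,11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\TT}{\mathbb T}
\newcommand{\XX}{\mathbb X}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\LL}{\mathscr L}
\newcommand{\bz}{\mathbf z}
\newcommand{\Xd}{X^{\diamond2}}
\newcommand{\eps}{\varepsilon}
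\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{Optimal Initial Data for the 3-dimensional Stochastic Quantization Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the flow of the periodic $\Phi^4_3$ model, known on $\cC^{-z}$ for $z<2/3$, extends globally in time to $L^1+B^{-2/3}_{3,3}$. This space consists exactly of the initial values of the solutions whose nonlinear part is cube integrable. On every Besov space which is not contained in it, the flow is nowhere continuous; in particular the Sobolev threshold is $H^{-1/2}$. Uniqueness fails already in $\cC^{-2/3}$, and every distribution is the initial value of infinitely many solutions.
\end{abstract}
\tableofcontents

\section{Introduction}
This paper is about the initial condition in the Cauchy problem
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
\partial_tu&=\Delta u-u^3+(3c_1-9c_2)u+\xi\quad\text{on }(0,T]\times\TT^3,\\
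u_0&=u^0 .
\end{aligned}\right.
\end{equation}
Here $T>0$ is arbitrary and $u_t$ is the value of $u$ at time $t$. The $\Phi^4_3$ model is the limit obtained when $\xi$ approximates space-time white noise and $c=(c_1,c_2)$ diverges suitably. We write $\LL=\partial_t-\Delta$, $P_t=e^{t\Delta}$ and $\xi=\LL X$.

Hairer~\cite{Ha} and Catellier and Chouk~\cite{CC} constructed this limit for short times. In the formulation of~\cite{CC}, a spatially smooth $X$ and the constants $c$ are encoded in a six-component \emph{smooth lift} $\mathcal R_cX$. The closure of the smooth lifts is a space $\cX$ of \emph{rough distributions}, recalled in Definition~\ref{def:X}. The main theorem of~\cite{CC} extends the flow of~\eqref{eq:main}, continuously and locally in time, to $\cC^{-z}\times\cX$ for $1/2<z<2/3$, where $\cC^\gamma=B^\gamma_{\infty,\infty}$. The restriction $z<2/3$ is what makes $\|P_tu^0\|_{L^\infty}^3$ integrable at $t=0$.

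Mourrat and Weber~\cite{MW} proved that these solutions are global and obey bounds independent of $u^0$. Other proofs and extensions to the whole space are in~\cite{GH,MoW,JP,DHYZ}. To our knowledge, the solution theories available for the $\Phi^4_3$ model all take deterministic data with local regularity $\cC^{-z}$, $z<2/3$.

More is known without noise. Chevyrev, Oh and Wang~\cite{COW} proved local well-posedness in $B^{-2/3}_{\infty,3}$, and norm inflation in $B^s_{p,q}$ when $s<-2/3$, or $s=-2/3$ and $q>3$. Suitable random data can be rougher~\cite{CM}. An older theory exploits the sign of the nonlinearity. Brezis and Friedman~\cite{BF} showed that a Dirac mass is not an admissible datum, and Baras and Pierre~\cite{BP} that a measure is admissible exactly when it does not charge the null sets of the Bessel capacity $C_{2/3,3/2}$; see also~\cite{MV}. That theory suggests the Banach space
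\[
\cI=L^1(\TT^3)+B^{-2/3}_{3,3}(\TT^3),\qquad
\|u^0\|_\cI=\inf_{u^0=f+g}\big(\|f\|_{L^1}+\|g\|_{B^{-2/3}_{3,3}}\big).
\]
It contains $\cC^{-z}$ for $z<2/3$ and $B^{-2/3}_{\infty,3}$. It also contains $L^1$ and $H^{-1/2}$, which are supercritical for the scaling of the equation.

To discuss uniqueness we need a notion of solution that assumes nothing at $t=0$. The first component of $\XX\in\cX$ is always denoted by $X$.

\begin{definition}\label{def:sol}
We call $u$ a \emph{solution} driven by $\XX\in\cX$ if, for every $s\in(0,T)$, there are smooth lifts $\mathcal R_{c^n}X^n\to\XX$ and classical solutions $u^n$ of the corresponding equations on $[s,T]$ such that $u^n-X^n\to u-X$ uniformly on $[s,T]\times\TT^3$.
\end{definition}

Thus, from any positive time on, $u$ is the usual $\Phi^4_3$ evolution. An equivalent formulation as a PDE is given in Lemma~\ref{lem:equiv}. Our first result extends the flow.

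\begin{theorem}\label{th:flow}
The map $(u^0,\mathcal R_cX)\mapsto u$, defined by~\eqref{eq:main} for smooth $u^0$ and smooth lifts, has a unique extension
\[
\cF:\cI\times\cX\to C([0,T];\cI)
\]
which is Lipschitz on bounded sets. Each $u=\cF(u^0,\XX)$ is a solution with $u_0=u^0$. Moreover $u-X$ depends continuously on $(u^0,\XX)$ in $L^3((0,T)\times\TT^3)$ and in $C([s,T]\times\TT^3)$ for every $s>0$.
\end{theorem}

The second result gives uniqueness, and shows that the equation itself singles out $\cI$.

\begin{theorem}\label{th:trace}
For a solution $u$ driven by $\XX\in\cX$, the following are equivalent:
\begin{enumerate}
\item[(i)] $u-X\in L^3((0,T)\times\TT^3)$;
\item[(ii)] $\liminf_{t\to0}\|u_t\|_\cI<\infty$;
\item[(iii)] $u=\cF(u^0,\XX)$ for some $u^0\in\cI$.
\end{enumerate}
\end{theorem}

One might still hope for a theory with other rough data, for instance in the whole scaling subcritical range $\cC^{-z}$, $z<1$. The third result settles this on the Besov scale. Since $X$ has limited regularity, we state it for the nonlinear part
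\[
S(f,\XX)=\cF(X_0+f,\XX)-X,\qquad f\in\cI .
\]

\begin{theorem}\label{th:besov}
Let $E=B^s_{p,q}$ with $s\in\mathbb R$ and $1\le p,q\le\infty$, and put $\bar p=\min(p,3)$.
\begin{enumerate}
\item[(a)] If $s>1/\bar p-1$, or if $s=1/\bar p-1$ and $q\le\bar p$, then $E$ embeds in $\cI$. Hence $S:E\times\cX\to C([0,T];\cI)$ is Lipschitz on bounded sets, and a solution such that $u_t-X_t\to f$ in $E$ as $t\to0$ must be $X+S(f,\XX)$.
\item[(b)] In all other cases, let $f$ belong to the closure of $C^\infty$ in $E$, and let $g\in\cI$ be arbitrary.
\begin{enumerate}
\item[(1)] There are smooth $f_n\to f$ in $E$ such that, for every $\XX\in\cX$, $S(f_n,\XX)\to S(g,\XX)$ locally uniformly on $(0,T]\times\TT^3$.
\item[(2)] Assume $(s,p)\ne(0,1)$, and let $R,\eps>0$ and $\tau\in(0,T]$. For every $\XX\in\cX$ there is a solution $X+\Phi(\XX)$ with $\Phi(\XX)_t\to f$ in $E$ as $t\to0$, such that
\[
|\Phi(\XX)-S(g,\XX)|\le\eps\quad\text{on }[\tau,T]\times\TT^3\quad\text{whenever }\|\XX\|\le R .
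\]
For $t>0$, $\Phi(\XX)_t$ is a continuous function of the restriction of $\XX$ to $[0,t]$. In particular, for every $\XX$ there are infinitely many solutions with $u_t-X_t\to f$ in $E$.
\end{enumerate}
\end{enumerate}
\end{theorem}

So the flow is continuous for the $H^s$ norm of the data if and only if $s\ge-1/2$. For white noise we obtain the following.

\begin{corollary}\label{cor:noise}
Let $X^\eps$ be the mollified stationary Ornstein--Uhlenbeck process, $c^\eps$ the renormalization constants and $\XX=\lim\mathcal R_{c^\eps}X^\eps$ the random rough distribution constructed in~\cite{CC}.
\begin{enumerate}
\item[(a)] If smooth data $u^{0,\eps}$ converge to $u^0$ in $\cI$, the solutions of~\eqref{eq:main} with $\xi=\LL X^\eps$ and $c=c^\eps$ converge in probability to $\cF(u^0,\XX)$ in $C([0,T];\cI)$.
\item[(b)] Almost surely, for every $z\ge2/3$, every $u^0$ in the closure of $C^\infty$ in $\cC^{-z}$ is the initial value of infinitely many solutions in $C([0,T];\cC^{-z})$. In particular every distribution is the initial value of infinitely many solutions. They can be taken adapted if $u^0-X_0$ is deterministic.
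\item[(c)] For $z=2/3$ these solutions satisfy $\|u_t-X_t\|_{L^\infty}\lesssim t^{-1/3}$. Hence uniqueness fails if $L^3$ is replaced in Theorem~\ref{th:trace}(i) by $L^\rho$ with $\rho<3$.
\end{enumerate}
\end{corollary}

\begin{remark}
The theorems include the deterministic equation, $\XX=0$. Even there, the threshold $1/p-1$ for $p<3$ and the non-uniqueness appear to be new. Dong and Yamazaki~\cite{DY} proved a uniqueness theorem for weak solutions of that equation, and argued that convex integration is unlikely to give non-uniqueness for $\Phi^4$. Our non-unique solutions are regular for $t>0$, and their cube is not integrable up to $t=0$.
\end{remark}

\begin{remark}
We leave open whether uniqueness holds in the spaces $B^0_{1,q}$, $q>1$, which are excluded from Theorem~\ref{th:besov}(b)(2). In part (a) we do not claim that $S(f,\XX)$ takes its values in $E$.
\end{remark}

Several ideas come from earlier work. The exponential change of unknown is a variant of the one of Jagannath and Perkowski~\cite{JP}. The bound of Proposition~\ref{prop:cdi} is known in other forms~\cite{MW,MoW}, and our proof follows the maximum principle approach of~\cite{MoW}. The transfer from high to low frequencies, summed over many scales at the endpoint, is the mechanism of~\cite{COW}. Non-uniqueness by an infinite succession of such transfers was developed for the Navier--Stokes equations in~\cite{CP,CDP}; see~\cite{Fu,CH,CLY} for uniqueness thresholds in Besov spaces in that setting.

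\paragraph{Plan of the paper.}
In Section~\ref{sec:para} we reduce~\eqref{eq:main} to an equation in which all products are classical. Section~\ref{sec:flow} proves a stability estimate for it, from which Theorems~\ref{th:flow} and~\ref{th:trace} follow. Section~\ref{sec:sharp} contains the proofs of Theorem~\ref{th:besov} and Corollary~\ref{cor:noise}. The oscillating data used there are constructed in the appendix.

\section{Paracontrolled reduction}\label{sec:para}

\subsection{Besov spaces and paradifferential calculus}
The torus is $(\mathbb R/2\pi\ZZ)^3$ with its normalized measure, and $I(f)_t=\int_0^tP_{t-s}f_s\dd s$. We use the Littlewood--Paley blocks $\Delta_j$ and the decomposition $fg=f\prec g+f\circ g+f\succ g$, where $f$ carries the low frequencies in $f\prec g$. The following facts are standard; see~\cite{BCD,GIP} and~\cite[Section~2.1]{CC}. Throughout, $1/p=1/p_1+1/p_2$.
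\begin{enumerate}
\item[(B1)] The paraproduct $\prec$ maps $L^{p_1}\times B^\delta_{p_2,\infty}$ to $B^\delta_{p,\infty}$, and so does $\circ$ if $\delta>0$. They map $B^\gamma_{p_1,\infty}\times B^\delta_{p_2,\infty}$ to $B^{\gamma+\delta}_{p,\infty}$, the first if $\gamma<0$ and the second if $\gamma+\delta>0$. Multiplication by an element of $\cC^\gamma$ is bounded on $B^s_{p,q}$ if $|s|<\gamma$.
\item[(B2)] The commutator $\mathrm{com}(f,g,h)=(f\prec g)\circ h-f(g\circ h)$ is bounded from $\cC^{\gamma_1}\times\cC^{\gamma_2}\times\cC^{\gamma_3}$ to $\cC^{\gamma_1+\gamma_2+\gamma_3}$ if $0<\gamma_1<1$ and $\gamma_2+\gamma_3<0<\gamma_1+\gamma_2+\gamma_3$.
\item[(B3)] For $\theta\ge0$ and $t\le T$, $P_t$ maps $B^\gamma_{p,\infty}$ to $B^{\gamma+2\theta}_{p,\infty}$ with norm $O(t^{-\theta})$. The operator $I$ maps $L^\infty_T\cC^\gamma$ to $L^\infty_T\cC^{\gamma+2}$, and to $C_T^{1+\gamma/2}L^\infty$ if $-2<\gamma<0$. For $0<\gamma<1$,
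\[
\|P_t(f\prec g)-f\prec P_tg\|_{\cC^{\gamma+\delta+2\theta}}\lesssim t^{-\theta}\|f\|_{\cC^\gamma}\|g\|_{\cC^\delta}.
\]
\item[(B4)] For $\gamma>0$, $\|f\|_{B^{-\gamma}_{p,q}}$ is equivalent to the norm of $\sigma^{\gamma/2}\|P_\sigma f\|_{L^p}$ in $L^q((0,1),\mathrm d\sigma/\sigma)$. In particular $\|Pg\|_{L^3((0,T)\times\TT^3)}\lesssim\|g\|_{B^{-2/3}_{3,3}}$.
\end{enumerate}

We fix a small $\kappa\in(0,1/300]$ and set $\alpha=\frac12+2\kappa$ and $\beta=1+2\kappa$, so that $\alpha+\beta<2$. For $0<\tau\le T$ define two norms adapted to the time scale $\tau$:
\[
|f|_{p,\tau}=\|f\|_{L^p}+\tau^{\beta/2}\|f\|_{B^\beta_{p,\infty}},\qquad
[F]_{p,\tau}=\sup_{0<\sigma\le\tau}(\sigma/\tau)^{\alpha/2}\|P_\sigma F\|_{L^p}.
\]
Changing $\tau$ by a bounded factor gives equivalent norms, and $[F]_{p,\tau}\le\|F\|_{L^p}$.

\begin{lemma}\label{lem:norms}
For $0<\sigma\le\tau\le T$,
\begin{gather}
|P_\sigma f|_{p,\tau}\lesssim(\tau/\sigma)^{\beta/2}\|f\|_{L^p},\qquad
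|P_\sigma F|_{p,\tau}\lesssim(\tau/\sigma)^{(\alpha+\beta)/2}[F]_{p,\tau},\label{eq:heat}\\
|fg|_{p,\tau}\lesssim|f|_{p_1,\tau}|g|_{p_2,\tau},\qquad
|f^2|_{p,\tau}\lesssim\|f\|_{L^\infty}|f|_{p,\tau},\label{eq:prod}\\
[\zeta f]_{p,\tau}\lesssim\tau^{-\frac14-2\kappa}\|\zeta\|_{\cC^{-\alpha}}|f|_{p,\tau},\qquad
[b\cdot\nabla f]_{p,\tau}\lesssim\tau^{-\frac12-3\kappa}\|b\|_{\cC^{-\kappa}}|f|_{p,\tau}.\label{eq:rough}
\end{gather}
\end{lemma}
\begin{proof}
The bounds~\eqref{eq:heat} follow from (B3) and $P_\sigma=P_{\sigma/2}P_{\sigma/2}$, and~\eqref{eq:prod} follows from (B1). By (B4), $[F]_{p,\tau}\lesssim\tau^{-\gamma/2}\|F\|_{B^{-\gamma}_{p,\infty}}$ for $0<\gamma\le\alpha$. We apply this with $\gamma=\kappa$ to $b\cdot\nabla f$ and with $\gamma=\alpha$ to $f\prec\zeta$. The remaining part $f\circ\zeta+f\succ\zeta$ is bounded in $L^p$ by $\|\zeta\|_{\cC^{-\alpha}}\|f\|_{B^{\alpha+\kappa}_{p,\infty}}$, and $\|f\|_{B^{\alpha+\kappa}_{p,\infty}}\lesssim\tau^{-(\alpha+\kappa)/2}|f|_{p,\tau}$ by interpolation.
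\end{proof}

\subsection{Rough distributions and the transformed equation}
For a Banach space $B$, let $C_{T,\kappa}B$ be the space of continuous $f:(0,T]\to B$ with finite norm $\sup_tt^\kappa\|f_t\|_B$.

\begin{definition}\label{def:X}
For $X\in C([0,T];C^\infty)$ and $c\in\mathbb R^2$, put $\Xd=X^2-c_1$, $Y=I(\Xd)$, $Z=I(X^3-3c_1X)$ and
\[
\mathcal R_cX=\big(X,\ \Xd,\ Z,\ Z\circ X,\ Y\circ\Xd-c_2,\ Z\circ\Xd-3c_2X\big).
\]
The space $\cX$ is the closure of these smooth lifts in
\[
C_T\cC^{-\frac12-\kappa}\times C_T\cC^{-1-\kappa}\times\big(C_T\cC^{\frac12-\kappa}\cap C_T^{2\kappa}L^\infty\big)\times C_T\cC^{-\kappa}\times C_{T,\kappa}\cC^{-\kappa}\times C_{T,\kappa}\cC^{-\frac12-\kappa}.
\]
\end{definition}

This is the space of~\cite{CC}, with the sign conventions of~\cite{MW}; we keep only the norms that we need, with our own choice of small exponents. Our only probabilistic input is the result of~\cite[Section~4]{CC}: for $\kappa$ small enough, the lifts $\mathcal R_{c^\eps}X^\eps$ of the mollified Ornstein--Uhlenbeck process converge in probability in $\cX$.

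We shall transform~\eqref{eq:main} into
\begin{equation}\label{eq:w}
\LL w+aw^3=\cN(w),\qquad\cN(w)=b\cdot\nabla w+\zeta_2w^2+\zeta_1w+\zeta_0 .
\end{equation}
The coefficients $\bz=(a,b,\zeta_0,\zeta_1,\zeta_2)$ are measured by
\[
\|\bz\|=\sup_{0<t\le T}\Big(\|a_t\|_{L^\infty}+\|b_t\|_{\cC^{-\kappa}}+t^\kappa\sum_{i=0}^2\|\zeta_{i,t}\|_{\cC^{-\alpha}}\Big).
\]
They are \emph{$K$-admissible} if they are continuous on $(0,T]$ with values in these spaces, $\|\bz\|\le K$ and $a\ge1/K$. A \emph{solution of~\eqref{eq:w}} is a function $w\in C((0,T];\cC^\beta)$ satisfying the equation in the sense of distributions. All its products are defined by (B1).

\begin{proposition}\label{prop:transform}
There is a map $\XX\mapsto(\Xi,H,\bz)$, Lipschitz on bounded subsets of $\cX$, with $\Xi\in C_T\cC^{\frac12-\kappa}$, $H\in C_T\cC^{1-\kappa}$ and $a=e^{-2H}$, which has the following properties. On bounded subsets of $\cX$, the coefficients are $K$-admissible for some $K$, and
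\begin{equation}\label{eq:small}
\|\Xi_t\|_{L^\infty}\lesssim t^{2\kappa},\qquad\|H_t\|_{L^\infty}\lesssim t^{2/5}.
\end{equation}
For a smooth lift, $u$ solves~\eqref{eq:main} if and only if
\begin{equation}\label{eq:change}
w=e^H(u-X-\Xi)
\end{equation}
solves~\eqref{eq:w} with $w_0=u^0-X_0$.
\end{proposition}
\begin{proof}
It suffices to treat smooth lifts, and to express everything through bounded operations on the components of $\XX$. The function $\Phi=u-X$ solves $\mathcal E(\Phi)=0$, where
\[
\mathcal E(\Phi)=\LL\Phi+\LL Z+3\Xd\Phi+3X\Phi^2+\Phi^3+9c_2(X+\Phi).
\]

\emph{An approximate solution.} Let $\Xi$ solve the linear equation $\Xi=-Z-3I(\Xi\prec\Xd)$. Since $\|P_{t-s}(\Xi_s\prec\Xd_s)\|_{L^\infty}\lesssim(t-s)^{-(1+\kappa)/2}\|\Xi_s\|_{L^\infty}$, it has a unique bounded solution. By (B3), $\Xi+Z\in C_T\cC^{1-\kappa}$ and $\Xi\in C_T^{2\kappa}L^\infty$, and $\Xi_0=0$. The difference $\Xi^\sharp=I(\Xi\prec\Xd)-\Xi\prec Y$ equals
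\[
\int_0^t\big(P_{t-s}(\Xi_s\prec\Xd_s)-\Xi_s\prec P_{t-s}\Xd_s\big)\dd s+\int_0^t(\Xi_s-\Xi_t)\prec P_{t-s}\Xd_s\dd s .
\]
In $\cC^{1+2\kappa}$ the two integrands are $O((t-s)^{-3/4-2\kappa})$ and $O((t-s)^{-1+\kappa/2})$. So $\Xi^\sharp$ is bounded in $\cC^{1+2\kappa}$. Now
\[
\mathcal E(\Xi)=3\,\Xi\succ\Xd+3\big(\Xi\circ\Xd+3c_2(X+\Xi)\big)+3X\Xi^2+\Xi^3,
\]
and, as in~\cite{CC},
\begin{align*}
\Xi\circ\Xd+3c_2(X+\Xi)&=-(Z\circ\Xd-3c_2X)-3\Xi\,(Y\circ\Xd-c_2)\\
&\qquad-3\,\mathrm{com}(\Xi,Y,\Xd)-3\,\Xi^\sharp\circ\Xd,\\
\Xi\circ X&=-Z\circ X+(\Xi+Z)\circ X,\\
\Xi^2\circ X&=2\Xi\,(\Xi\circ X)+2\,\mathrm{com}(\Xi,\Xi,X)+(\Xi\circ\Xi)\circ X .
\end{align*}
By (B1) and (B2), $\mathcal E(\Xi)$ and $X\Xi$ are controlled in $C_{T,\kappa}\cC^{-\alpha}$.

\emph{The exponential factor.} Put $D=\frac92Y\circ Y\in C_T\cC^{2-2\kappa}$ and $H=3Y+D$. Then~\eqref{eq:small} follows from $\|Y_t\|_{L^\infty}\lesssim t^{(1-\kappa)/2}$. Since $\LL D=9Y\circ\Xd-9\nabla Y\circ\nabla Y$, the function $Q=\LL H+|\nabla H|^2-3\Xd-9c_2$ equals
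\[
9(Y\circ\Xd-c_2)+18\nabla Y\prec\nabla Y+6\nabla Y\cdot\nabla D+|\nabla D|^2,
\]
which is controlled in $C_{T,\kappa}\cC^{-2\kappa}$. For $w=e^H(\Phi-\Xi)$ we have
\[
\LL w=e^H\LL(\Phi-\Xi)+(\LL H+|\nabla H|^2)w-2\nabla H\cdot\nabla w .
\]
Expanding $\mathcal E(\Phi)-\mathcal E(\Xi)$ gives~\eqref{eq:w} with $a=e^{-2H}$, $b=-2\nabla H$ and
\[
\zeta_2=-3e^{-H}(X+\Xi),\qquad\zeta_1=Q-6X\Xi-3\Xi^2,\qquad\zeta_0=-e^H\mathcal E(\Xi).\qedhere
\]
\end{proof}

\section{Extension of the flow}\label{sec:flow}
The strategy is as follows. All solutions of~\eqref{eq:w} are $O(t^{-1/2})$. At this size, the term $\cN(w)$ is smaller than the cubic term by a power of $t$. We can therefore use the $L^1$ contraction property of the cubic heat equation on each dyadic time interval, with errors that are summable.

In this section all coefficients are $K$-admissible, and constants depend only on $K$ and on an upper bound for $T$. Admissibility is preserved when the origin of time is moved forward, so every estimate can be restarted at a positive time.

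\subsection{Bounds independent of the initial condition}

\begin{lemma}\label{lem:smooth}
Let $v\in C([s,s+\tau];\cC^\beta)$ satisfy $[\LL v_t]_{p,\tau}\le A\tau^{-1}(|v_t|_{p,\tau}+m)$ on $[s,s+\tau]$. Then
\[
|v_t|_{p,\tau}\le C_A\Big(\frac\tau{t-s}\Big)^{\beta/2}\big(\|v_s\|_{L^p}+m\big),\qquad s<t\le s+\tau .
\]
\end{lemma}
\begin{proof}
By Duhamel's formula and~\eqref{eq:heat},
\[
|v_t|_{p,\tau}\lesssim\Big(\frac\tau{t-s}\Big)^{\beta/2}\|v_s\|_{L^p}+A\int_s^t\Big(\frac\tau{t-t'}\Big)^{(\alpha+\beta)/2}\big(|v_{t'}|_{p,\tau}+m\big)\frac{\mathrm dt'}\tau .
\]
Both singularities are integrable. Rescale time by $\tau$ and apply the singular Gronwall lemma~\cite[Lemma~7.1.1]{He}.
\end{proof}

\begin{proposition}\label{prop:cdi}
Every solution of~\eqref{eq:w} satisfies, for $1\le p\le\infty$ and $t/8\le s\le t/2$,
\[
|w_t|_{\infty,t}\lesssim t^{-1/2},\qquad|w_t|_{p,t}\lesssim1+\|w_s\|_{L^p}.
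\]
\end{proposition}
\begin{proof}
If $\tau\le8t$ and $\|w_t\|_{L^\infty}\le A\tau^{-1/2}$, then Lemma~\ref{lem:norms} gives
\begin{equation}\label{eq:N}
[\cN(w)_t]_{p,\tau}\lesssim_A\tau^{-4/5}(1+|w_t|_{p,\tau}),\qquad[a_tw_t^3]_{p,\tau}\lesssim_A\tau^{-1}|w_t|_{p,\tau}.
\end{equation}
By Lemma~\ref{lem:smooth}, both claims will follow from $\|w_t\|_{L^\infty}\lesssim t^{-1/2}$.

Fix $s>0$. Let $t_1$ maximize $(t-s)^{1/2}\|w_t\|_{L^\infty}$ on $[s,T]$, and put $M=\|w_{t_1}\|_{L^\infty}$ and $\tau=16KM^{-2}$. Suppose that $\tau\le(t_1-s)/2$ and that $M\ge M_0$, where $M_0\ge1$ is a large constant. On $[t_1-\tau,t_1]$ we have $t\ge\tau$ and $\|w_t\|_{L^\infty}\le\sqrt2M$. So~\eqref{eq:N} and Lemma~\ref{lem:smooth} give $|w_t|_{\infty,\tau}\lesssim M$ on $[t_0,t_1]$, where $t_0=t_1-\tau/2$.

On this interval $\Psi_t=\int_{t_0}^tP_{t-t'}\cN(w)_{t'}\dd t'$ satisfies $|\Psi|\le C\tau^{1/5}M\le M/4$, if $M_0$ is large enough. The function $v=w-\Psi$ solves $\LL v=-a(v+\Psi)^3$. For this equation
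\[
y(t)=M/4+\big(2(t-t_0)/K\big)^{-1/2}
\]
is a supersolution and $-y$ is a subsolution. Hence $M\le y(t_1)+M/4=3M/4$, which is absurd. Therefore $(t_1-s)M^2\le\max(32K,TM_0^2)$, and we let $s\to0$.
\end{proof}

Put $t_k=2^{-k}T$ and $J_k=[t_{k+1},t_k]$. For a function $\varphi\ge0$ on $(0,T]$ let
\[
\langle\varphi\rangle_\rho=\Big(\sum_{k\ge0}t_k\sup_{J_k}\varphi^\rho\Big)^{1/\rho}.
\]
These quantities satisfy H\"older's inequality and dominate the $L^\rho$ norms. We average the second bound of Proposition~\ref{prop:cdi} over $s\in J_{k+2}$, and argue in the same way for the heat flow, using~\eqref{eq:heat} and (B4). This gives
\begin{equation}\label{eq:L3}
\big\langle|w_t|_{3,t}\big\rangle_3\lesssim1+\|w\|_{L^3_{t,x}},\qquad\big\langle|P_tg|_{3,t}\big\rangle_3\lesssim\|g\|_{B^{-2/3}_{3,3}}.
\end{equation}

\subsection{The stability estimate}

\begin{lemma}\label{lem:linear}
Let $0\le\cV_t\lesssim1/t$, let $|W_t|_{\infty,t}\lesssim t^{-1/2}$, and put $\cA v=b\cdot\nabla v+\zeta_2Wv+\zeta_1v$. If $v\in C((0,T];\cC^\beta)$ solves $\LL v+\cV v=\cA v+F$, then for $1\le p\le\infty$
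\[
\sup_{0<t\le T}\|v_t\|_{L^p}\lesssim\limsup_{t\to0}\|v_t\|_{L^p}+\big\langle[F_t]_{p,t}\big\rangle_1 .
\]
For $p=1$ the right-hand side also bounds $\|\cV v\|_{L^1_{t,x}}$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:norms} gives $[\cA v_t]_{p,t}\lesssim t^{-4/5}|v_t|_{p,t}$. Fix $k$ and write $J_k=[\tau,2\tau]$ and $m_k=t_k\sup_{J_k}[F_t]_{p,t}$. By Lemma~\ref{lem:smooth},
\[
|v_t|_{p,\tau}\lesssim\big(\tau/(t-\tau)\big)^{\beta/2}(\|v_\tau\|_{L^p}+m_k)\quad\text{on }J_k .
\]
Since $\alpha+\beta<2$, it follows that $\Psi_t=\int_\tau^tP_{t-s}(\cA v+F)_s\dd s$ satisfies
\[
\sup_{J_k}\|\Psi_t\|_{L^p}\lesssim\tau^{1/5}\|v_\tau\|_{L^p}+m_k .
\]
The function $v-\Psi$ solves the heat equation with the bounded source $-\cV v$. Kato's inequality gives $\LL|v-\Psi|+\cV|v-\Psi|\le\cV|\Psi|$. As $\cV\lesssim1/\tau$, we obtain for $t\in J_k$
\[
\|v_t\|_{L^p}+\mathbf 1_{p=1}\int_\tau^t\|\cV_sv_s\|_{L^1}\dd s\le(1+C\tau^{1/5})\|v_\tau\|_{L^p}+Cm_k .
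\]
The product $\prod_k(1+Ct_k^{1/5})$ is finite, so iterating gives the first claim. Summing the inequalities over $k$ gives the second.
\end{proof}

Let $w$ and $\tilde w$ solve~\eqref{eq:w} with coefficients $\bz$ and $\tilde\bz$. Their difference $d=w-\tilde w$ solves
\begin{equation}\label{eq:diff}
\LL d+\cV d=\cA d+F,\qquad F=\cN(\tilde w)-\tilde\cN(\tilde w)-(a-\tilde a)\tilde w^3,
\end{equation}
with $\cV=a(w^2+w\tilde w+\tilde w^2)$ and $W=w+\tilde w$. By Proposition~\ref{prop:cdi}, $\cV$ and $W$ satisfy the assumptions of Lemma~\ref{lem:linear}, with constants independent of the solutions.

We first record a consequence for positive times. Interpolation between $\cI\subset\cC^{-3}$ and $\cC^\beta$ gives $\|d_t\|_{L^\infty}\lesssim_s\|d_t\|_\cI^{1/4}$ for $t\ge s/2$. Applying Lemma~\ref{lem:smooth} to~\eqref{eq:diff} on $[t/2,t]$, we get for $s>0$
\begin{equation}\label{eq:positive}
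\sup_{[s,T]}\|d_t\|_{\cC^\beta}\lesssim_s\sup_{[s/2,T]}\|d_t\|_\cI^{1/4}+\|\bz-\tilde\bz\| .
\end{equation}

\begin{proposition}\label{prop:stab}
Assume that $w$ and $\tilde w$ are continuous on $[0,T]\times\TT^3$. Then $\|w\|_{L^3_{t,x}}\lesssim1+\|w_0\|_\cI$. If $w_0-\tilde w_0=f+g$ and $\Omega=1+\|w_0\|_\cI+\|\tilde w_0\|_\cI$, then
\begin{equation}\label{eq:stab}
\sup_t\|w_t-\tilde w_t-P_tg\|_{L^1}+\|w^3-\tilde w^3\|_{L^1_{t,x}}\lesssim\|f\|_{L^1}+\Omega^2\|g\|_{B^{-2/3}_{3,3}}+\Omega^3\|\bz-\tilde\bz\| .
\end{equation}
\end{proposition}
\begin{proof}
Let $\ell_t=P_tg$ and $v=d-\ell$. Then $v_t\to f$ in $L^1$ as $t\to0$, and
\[
\LL v+\cV v=\cA v+(F+\cA\ell-\cV\ell).
\]
Put $\omega(t)=t^{-1/4-3\kappa}+|w_t|_{3,t}+|\tilde w_t|_{3,t}$. By~\eqref{eq:L3}, $\langle\omega\rangle_3\lesssim\Omega_*:=1+\|w\|_{L^3_{t,x}}+\|\tilde w\|_{L^3_{t,x}}$. By Lemma~\ref{lem:norms},
\[
[\cA\ell_t]_{1,t}+\|\cV_t\ell_t\|_{L^1}\lesssim\omega(t)^2|\ell_t|_{3,t},\qquad[F_t]_{1,t}\lesssim\omega(t)^3\|\bz-\tilde\bz\| .
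\]
Also $a|w^3-\tilde w^3|=\cV|d|\le\cV|v|+\cV|\ell|$. Lemma~\ref{lem:linear} with $p=1$, H\"older's inequality and~\eqref{eq:L3} therefore give~\eqref{eq:stab} with $\Omega_*$ in place of $\Omega$.

Now take $\tilde w=0$, which solves the equation in which $\zeta_0$ is replaced by $0$. In this case $F=\zeta_0$ and $\langle[F_t]_{1,t}\rangle_1\lesssim1$. The same argument gives, for any decomposition $w_0=f+g$,
\[
\|w\|_{L^3_{t,x}}^3\lesssim1+\|f\|_{L^1}+\big(1+\|w\|_{L^3_{t,x}}^2\big)\|g\|_{B^{-2/3}_{3,3}}.
\]
The left-hand side is finite, so $\|w\|_{L^3_{t,x}}\lesssim1+\|w_0\|_\cI$. Hence $\Omega_*\lesssim\Omega$.
\end{proof}

When $g=0$ and $\bz=\tilde\bz$, \eqref{eq:stab} is an $L^1$ Lipschitz bound whose constant does not depend on the data.

\begin{lemma}\label{lem:equiv}
A path $u$ is a solution driven by $\XX$ if and only if the function $w$ of~\eqref{eq:change} is a solution of~\eqref{eq:w}. The set of solutions driven by $\XX$ is closed under locally uniform convergence of $u-X$ on $(0,T]\times\TT^3$.
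\end{lemma}
\begin{proof}
Suppose that solutions $w^n$ of~\eqref{eq:w} converge uniformly on $[s,T]\times\TT^3$ and that their coefficients converge. By~\eqref{eq:positive}, restarted at time $s$, they converge in $C([s',T];\cC^\beta)$ for $s'>s$, so the limit solves~\eqref{eq:w}. This proves the direct implication. Conversely, let $w$ solve~\eqref{eq:w} and take smooth lifts converging to $\XX$. Start classical solutions at time $s/4$ from smooth approximations of $w_{s/4}$; they are global by the maximum principle. By~\eqref{eq:stab} and~\eqref{eq:positive} they converge to $w$ uniformly on $[s,T]\times\TT^3$. The last claim follows from the equivalence and the first observation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:flow}]
Smooth data and smooth lifts are dense in $\cI\times\cX$. On them, Propositions~\ref{prop:transform} and~\ref{prop:stab} show that $(u^0,\XX)\mapsto w\in C([0,T];\cI)$ is bounded and Lipschitz on bounded sets. Here we use that $C_T\cC^{-1/2-\kappa}\subset C([0,T];\cI)$. The map is also uniformly continuous on bounded sets with values in $L^3_{t,x}$, because $|w-\tilde w|^3\le4|w^3-\tilde w^3|$, and with values in $C([s,T];\cC^\beta)$, by~\eqref{eq:positive}. So it extends to $\cI\times\cX$, the extension solves~\eqref{eq:w}, and~\eqref{eq:stab} remains true for it. Multiplication by $e^{-H}\in C_T\cC^{1-\kappa}$ is bounded on $L^1$ and on $B^{-2/3}_{3,3}$. Hence $u=X+\Xi+e^{-H}w$ has the stated properties.
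\end{proof}

\subsection{Initial traces}

\begin{proof}[Proof of Theorem~\ref{th:trace}]
Conditions (i) and (ii) hold for $u$ if and only if they hold for $w$ in place of $u-X$ and $u$. Theorem~\ref{th:flow} shows that (iii) implies (ii). Proposition~\ref{prop:stab}, restarted at time $s$, gives $\|w\|_{L^3((s,T)\times\TT^3)}\lesssim1+\|w_s\|_\cI$. So (ii) implies (i).

Assume (i). We claim that $w_s$ converges in $\cI$ as $s\to0$. Differentiating $P_tw_t$ gives
\begin{equation}\label{eq:traceid}
P_sw_s=P_Tw_T-\int_s^TP_t(\LL w)_t\dd t-2\int_s^T\Delta P_tw_t\dd t .
\end{equation}
With $\omega(t)=t^{-1/4-3\kappa}+|w_t|_{3,t}$ we have $\|P_t(\LL w)_t\|_{L^1}\le[\LL w_t]_{1,t}\lesssim\omega(t)^3$. This is integrable by~\eqref{eq:L3}, so the first integral converges in $L^1$.

For the second, let $v\in L^3_{t,x}$. For $j\ge0$ we have $\|\Delta_j\Delta P_tv_t\|_{L^3}\lesssim4^je^{-c4^jt}\|v_t\|_{L^3}$. Since $\int_0^\infty4^je^{-c4^jt}(4^jt)^{-1/2}\dd t\lesssim1$, H\"older's inequality gives
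\[
\sum_{j\ge0}4^{-j}\Big\|\Delta_j\int_0^T\Delta P_tv_t\dd t\Big\|_{L^3}^3\lesssim\int_0^T\sum_{j\ge0}4^jt\,e^{-c4^jt}\,\|v_t\|_{L^3}^3\dd t\lesssim\|v\|_{L^3_{t,x}}^3 .
\]
The block $j=-1$ is bounded directly. Taking $v=w\mathbf 1_{[s,s']}$ shows that the second integral in~\eqref{eq:traceid} converges in $B^{-2/3}_{3,3}$. Finally
\[
\|w_s-P_sw_s\|_{B^{-2/3}_{3,3}}^3\lesssim\sum_j4^{-j}\min(1,4^js)^3\|w_s\|_{L^3}^3\lesssim s\|w_s\|_{L^3}^3,
\]
which tends to $0$ by~\eqref{eq:L3}. This proves the claim.

Let $\tilde w$ be the solution given by Theorem~\ref{th:flow} whose initial value is this limit. Restarting~\eqref{eq:stab} at time $s$ gives $\sup_{[s,T]}\|w_t-\tilde w_t\|_\cI\le C\|w_s-\tilde w_s\|_\cI$, with $C$ independent of $s$. Letting $s\to0$ we obtain $w=\tilde w$, which is (iii).
\end{proof}

\section{Sharp thresholds and non-uniqueness}\label{sec:sharp}

\subsection{The Besov spaces contained in \texorpdfstring{$\cI$}{I}}

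\begin{proof}[Proof of Theorem~\ref{th:besov}(a)]
Under the assumption, $E\subset B^{1/\bar p-1}_{\bar p,\bar p}$. So it suffices to embed $B^{1/p-1}_{p,p}$ in $\cI$ for $1\le p\le3$. Let $f_j=\Delta_jf$ and normalize $\sum_j2^{j(1-p)}\|f_j\|_{L^p}^p=1$. Let $\tilde\Delta_j$ be slightly enlarged blocks with $\tilde\Delta_j\Delta_j=\Delta_j$. Then $f=f'+f''$, where
\[
f'=\sum_j\tilde\Delta_j\big(f_j\mathbf 1_{|f_j|>2^j}\big),\qquad f''=\sum_j\tilde\Delta_j\big(f_j\mathbf 1_{|f_j|\le2^j}\big).
\]
We have $\|f'\|_{L^1}\lesssim\sum_j2^{j(1-p)}\|f_j\|_{L^p}^p=1$ and $\|f''\|_{B^{-2/3}_{3,3}}^3\lesssim\sum_j2^{-2j}2^{j(3-p)}\|f_j\|_{L^p}^p=1$. The other assertions follow from Theorems~\ref{th:flow} and~\ref{th:trace}.
\end{proof}

\subsection{The initial layer}
In this subsection and the next, either $p=\infty$ or $1\le p<3$. We set $s_p=1/\bar p-1$, and we set $\rho=\infty$ if $p=\infty$ and $\rho=9/5$ if $p<3$. For $p>1$ we have
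\begin{equation}\label{eq:emb}
L^\rho\subset B^{s_p}_{p,1}.
\end{equation}
This is clear if $p\le\rho$. For $9/5<p<3$ it is the Besov embedding, because $3/p-5/3>1/p-1$.

The next lemma, proved in the appendix, provides data of frequency $N$ which the deterministic equation turns almost instantly into a prescribed function.

\begin{lemma}\label{lem:block}
Let $\psi$ be a real trigonometric polynomial. There is $C=C(\psi,p,T)$ with the following property. For $\lambda,\eta\in(0,1]$ and every large enough integer $N$, there are a real trigonometric polynomial $h$ with spectrum in $\{N/4\le|k|\le4N\}$ and a time $\tau_N$, with $\tau_N\to0$ as $N\to\infty$, such that the solution of $\LL U=-U^3$, $U_0=h$, satisfies for $t\le T$:
\begin{enumerate}
\item[(i)] $N^{s_p}\|h\|_{L^p}\le C\lambda^{-2}\eta^{1/\bar p}$;
\item[(ii)] $\|U_{\tau_N}+\eta\psi^3\|_{L^\infty}\le C\lambda^2\eta$;
\item[(iii)] $\|U_t\|_{L^{2\rho}}\le C\lambda^{-2}t^{-13/36}$;
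\item[(iv)] if $p>1$, $\|U_t\|_{B^{s_p}_{p,1}}\le C\lambda^{-2}\eta^{1/\bar p}$.
\end{enumerate}
\end{lemma}

The noise has no time to interfere with this process.

\begin{lemma}\label{lem:layer}
Let $v$ be smooth with $\|v\|_{L^\infty}\le C_0$, and let $U$ be a smooth solution of $\LL U=-U^3$ on $[0,T]$ with $\|U_t\|_{L^{2\rho}}\le C_0t^{-13/36}$. Then, for $\|\XX\|\le R$,
\[
\|S(v+U_0,\XX)_t-P_tv-U_t\|_{L^\rho}\lesssim_{R,C_0}t^{2\kappa}.
\]
\end{lemma}
\begin{proof}
By continuity we may assume that $\XX$ is a smooth lift. Let $w$ solve~\eqref{eq:w} with $w_0=v+U_0$, and put $\bar w_t=P_tv+U_t$. Proposition~\ref{prop:cdi}, applied to $U$, and~\eqref{eq:heat} give
\[
|\bar w_t|_{\infty,t}\lesssim t^{-1/2},\qquad|\bar w_t|_{2\rho,t}\lesssim t^{-13/36}.
\]
The difference $d=w-\bar w$ vanishes at $t=0$ and solves $\LL d+\cV d=\cA d+F$, with $\cV=a(w^2+w\bar w+\bar w^2)$, $W=w+\bar w$ and
\[
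F=\cN(\bar w)+(U^3-\bar w^3)+(1-a)\bar w^3 .
\]
Lemma~\ref{lem:norms} gives $[\cN(\bar w)_t]_{\rho,t}\lesssim t^{-1/4-3\kappa-13/18}=t^{-35/36-3\kappa}$. By~\eqref{eq:small}, the other two terms are bounded pointwise by $Ct^{-1/10}(1+\bar w^2)$, so they obey the same estimate. Lemma~\ref{lem:linear} on $[0,t]$ gives $\|d_t\|_{L^\rho}\lesssim t^{1/36-3\kappa}\lesssim t^{2\kappa}$. Finally
\[
S(v+U_0,\XX)-\bar w=\Xi+e^{-H}d+(e^{-H}-1)\bar w,
\]
and we conclude by~\eqref{eq:small}, since $2/5-13/36>2\kappa$.
\end{proof}

\subsection{Moving the initial condition}
We now move the initial condition to any prescribed place while hardly changing the solution. We write $S(f)=S(f,\XX)$, and $[f,f_*]$ for the segment joining $f$ to $f_*$.

\begin{proposition}\label{prop:control}
Let $E=B^{s_p}_{p,q}$ with $q>\bar p$. Let $f,f_*$ be smooth, $R,\eps>0$ and $\tau\in(0,T]$. There are a smooth $f'$ with $\|f'-f_*\|_E\le\eps$ and a time $\tau'\in(0,\tau]$ such that, for all $\|\XX\|\le R$,
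\begin{align}
\|S(f')_t-S(f)_t\|_{L^\infty}&\le\eps\qquad\text{for }\tau'\le t\le T,\label{eq:late}\\
\operatorname{dist}_E\big(S(f')_t,[f,f_*]\big)&\le\eps\qquad\text{for }0\le t\le\tau',\text{ if }p>1.\label{eq:early}
\end{align}
\end{proposition}
\begin{proof}
All estimates below are uniform over $\|\XX\|\le R$. The letter $C$ denotes constants depending only on $\psi$, $E$ and $T$.

\emph{Step 1: one frequency.} Fix $\psi,\lambda,\eta$ as in Lemma~\ref{lem:block}, a smooth $f$, and $\delta,\tau>0$. Take $h$ and $U$ from that lemma, and put
\[
g=-U_{\tau_N},\qquad f^+=f+g+h .
\]
Then $\|g-\eta\psi^3\|_{L^\infty}\le C\lambda^2\eta$. We claim that, for some $\tau'\le\tau$ and all large $N$,
\begin{align}
\|S(f^+)_t-S(f)_t\|_{L^\infty}&\le\delta&&\text{for }t\ge\tau',\label{eq:one-late}\\
\|S(f^+)_t-f\|_E&\le C\lambda^{-2}\eta^{1/\bar p}+\delta&&\text{for }t\le\tau',\text{ if }p>1.\label{eq:one-early}
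\end{align}
Indeed, Lemma~\ref{lem:layer} gives, in $L^\rho$ and uniformly in $N$,
\begin{equation}\label{eq:expansion}
S(f^+)_t=P_tf+P_tg+U_t+O(t^{2\kappa}),\qquad S(f)_t=P_tf+O(t^{2\kappa}).
\end{equation}
By~\eqref{eq:emb} and Lemma~\ref{lem:block}(iv), \eqref{eq:one-early} holds for a small $\tau'$ independent of $N$.

Next let $\sigma=\sqrt{\tau_N}$. The maximum principle gives $|U_t|\le\|g\|_{L^\infty}\le C$ for $t\ge\tau_N$. Therefore
\[
\|P_\sigma g+U_\sigma\|_{L^\infty}\le\|(P_\sigma-P_{\sigma-\tau_N})g\|_{L^\infty}+C\sigma\le C(\tau_N/\sigma+\sigma)\longrightarrow0 .
\]
By~\eqref{eq:expansion}, $S(f^+)_\sigma-S(f)_\sigma\to0$ in $L^1$ as $N\to\infty$. The $L^1$ Lipschitz bound~\eqref{eq:stab}, restarted at $\sigma$, propagates this convergence to $[\sigma,T]$. Then~\eqref{eq:positive} gives~\eqref{eq:one-late}.

\emph{Step 2: many frequencies.} Let $\eps_0>0$. Approximating the real cube root of $f_*-f$ uniformly, choose $\psi$ with $\|\psi^3-(f_*-f)\|_{L^\infty}\le\eps_0$. Starting from $f_0=f$, apply Step~1 $n$ times with $\eta=1/n$ and $\delta=\eps_0/n$. This produces data $f_k=f_{k-1}^+$, times $\tau\ge\tau'_1\ge\dots\ge\tau'_n$ and frequencies $N_k$, which we choose with $N_{k+1}\ge2^{10}N_k$. We have
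\[
f_k=f+\frac kn(f_*-f)+e_k+\sum_{j\le k}h_j,\qquad\|e_k\|_{L^\infty}\le\eps_0+C\lambda^2 .
\]
Each Littlewood--Paley block meets the spectrum of at most one $h_j$, and each $h_j$ meets a bounded number of blocks. By Lemma~\ref{lem:block}(i),
\[
\Big\|\sum_{j\le k}h_j\Big\|_E\le C\lambda^{-2}n^{1/q-1/\bar p}.
\]
Since $q>\bar p$, we can choose first $\lambda$ and then $n$ so that $C\lambda^2\le\eps_0$ and $C\lambda^{-2}n^{1/q-1/\bar p}\le\eps_0$.

Suppose $p>1$, so that $L^\infty\subset E$. Take $f'=f_n$ and $\tau'=\tau'_1$. Then $\|f'-f_*\|_E=O(\eps_0)$, and summing~\eqref{eq:one-late} gives~\eqref{eq:late} with the bound $\eps_0$. Let $\tau'_{k+1}\le t\le\tau'_k$, where $\tau'_{n+1}=0$. By~\eqref{eq:one-late}, $S(f_n)_t$ is uniformly within $\eps_0$ of $S(f_k)_t$. By~\eqref{eq:one-early}, the latter is within $2\eps_0$ of $f_{k-1}$ in $E$, and $f_{k-1}$ is within $O(\eps_0)$ of $[f,f_*]$. The implied constants depend only on $E$, so taking $\eps_0$ small completes this case.

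Suppose $p=1$. Take $f'=f_n-e_n=f_*+\sum_jh_j$ and $\tau'=\tau$. Then $\|f'-f_*\|_E\le\eps_0$. By~\eqref{eq:stab} and~\eqref{eq:positive}, removing $e_n$ changes the solution on $[\tau,T]$ by $O_{R,\tau}(\eps_0^{1/4})$ in $L^\infty$. Again it suffices to take $\eps_0$ small.
\end{proof}

\subsection{Proof of the negative results}

\begin{proof}[Proof of Theorem~\ref{th:besov}(b)]
The space $E$ contains continuously one of the spaces $B^{s_{p'}}_{p',q'}$ of Proposition~\ref{prop:control}. We take $p'=\infty$ if $p\ge3$, and $p'=p$ if $1<p<3$ or $(s,p)=(0,1)$. If $p=1$ and $s<0$, we take $p'>1$ close to $1$. We take $q'=q$ if $s=1/\bar p-1$, and $q'=\infty$ otherwise. So the proposition holds for $E$, including~\eqref{eq:early} unless $(s,p)=(0,1)$. Choose smooth functions $f_*^n\to f$ in $E$.

For (1), choose smooth $g_n\to g$ in $\cI$. Let $f_n$ be given by the proposition with $(f,f_*,R,\eps,\tau)$ replaced by $(g_n,f_*^n,n,1/n,T/n)$. The claim follows from~\eqref{eq:late} and Theorem~\ref{th:flow}.

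For (2), use~\eqref{eq:stab} and~\eqref{eq:positive} to choose a smooth $f_0$ such that $|S(f_0)-S(g)|\le\eps/2$ on $[\tau,T]\times\TT^3$ for all $\|\XX\|\le R$. Put $\sigma_0=\tau$. For $n\ge1$, let $(f_n,\sigma_n)$ be the pair given by the proposition for
\[
\big(f_{n-1},\ f_*^n,\ R+n,\ 2^{-n-1}\eps,\ \sigma_{n-1}/2\big).
\]
These choices do not depend on $\XX$, and $f_n\to f$ in $E$. By~\eqref{eq:late}, $S(f_n,\XX)$ converges to a limit $\Phi(\XX)$, uniformly for $t$ in compact subsets of $(0,T]$ and for $\XX$ in bounded sets. By Lemma~\ref{lem:equiv}, $X+\Phi(\XX)$ is a solution. Each $S(f_n,\XX)_t$ is a continuous function of $\XX|_{[0,t]}$, hence so is $\Phi(\XX)_t$. Summing~\eqref{eq:late} gives the required closeness to $S(g,\XX)$.

It remains to identify the initial value. Let $n\ge\|\XX\|$ and $\sigma_{n+1}\le t\le\sigma_n$. Then $\|\Phi(\XX)_t-S(f_n)_t\|_{L^\infty}\le2^{-n}\eps$. By~\eqref{eq:early}, $S(f_n)_t$ is within $2^{-n}\eps$ of $[f_{n-1},f_*^n]$ in $E$. Both endpoints of this segment tend to $f$, and $L^\infty\subset E$ since $s<0$. So $\Phi(\XX)_t\to f$ in $E$.

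Finally fix $\XX$ and an integer $m$, and let $g$ range over the constants $1,\dots,m$. By Lemma~\ref{lem:layer} with $U=0$, there is $\tau$ such that $|S(g)_\tau-g|\le1/8$ for all of them. With $\eps=1/8$ and $R\ge\|\XX\|$ we obtain $m$ distinct solutions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noise}]
Part (a) follows from Theorem~\ref{th:flow} and the convergence of the lifts. Part (b) is Theorem~\ref{th:besov}(b)(2) with $E=\cC^{-z}$ and $f=u^0-X_0$. Note that $X\in C_T\cC^{-1/2-\kappa}$, and that every distribution on $\TT^3$ lies in the closure of $C^\infty$ in $\cC^{-z}$ for $z$ large.

For (c), the function $w$ of~\eqref{eq:change} is bounded in $\cC^{-2/3}$. For $0<\delta<1$, Proposition~\ref{prop:cdi} gives
\[
\|w_t\|_{L^\infty}\le\|P_{\delta t}w_t\|_{L^\infty}+\|w_t-P_{\delta t}w_t\|_{L^\infty}\le C(\delta t)^{-1/3}+C\delta^{\beta/2}\big(1+\|w_{t/2}\|_{L^\infty}\big).
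\]
For a small fixed $\delta$ this yields $\|w_t\|_{L^\infty}\le C't^{-1/3}+\frac12\|w_{t/2}\|_{L^\infty}$. We iterate. Since $2^{-n}\|w_{2^{-n}t}\|_{L^\infty}\to0$ by Proposition~\ref{prop:cdi}, we obtain $\|w_t\|_{L^\infty}\lesssim t^{-1/3}$.
\end{proof}

\appendix
\section{A lemma on oscillating data}
We prove Lemma~\ref{lem:block}. For $p=\infty$ the datum is a modulated wave of amplitude about $N^{2/3}$. For $p<3$ it is a sparse lattice of bumps of width $1/N$ and height about $\lambda N$. Implied constants depend only on $\psi$, $p$ and $T$, once $N$ is large in terms of $\psi$, $\lambda$ and $\eta$.

\paragraph{The datum.}
Fix an even $\chi\in C_c^\infty(\mathbb R^3;[0,1])$, supported in $\{1/2\le|\xi|\le3\}$ and equal to $1$ on $\{1\le|\xi|\le2\}$. Let
\[
M=N\ \text{ if }p=\infty,\qquad M=\lceil\lambda^{-1}\eta^{1/3}N^{2/3}\rceil\ \text{ if }p<3,
\]
and put $m=(M/N)^3$, $\tau_N=1/M$ and $\Theta(x)=m\sum_{k\in M\ZZ^3}\chi(k/N)e^{ik\cdot x}$. Then
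\[
\Gamma:=\int_0^\infty\!\!\int_{\TT^3}(P_t\Theta)^3\dd x\dd t=m^3\sum_{\substack{k_1+k_2+k_3=0\\k_i\in M\ZZ^3}}\frac{\prod_i\chi(k_i/N)}{\sum_i|k_i|^2}\asymp mN^{-2}.
\]
Indeed, at most $O(m^{-2})$ triples contribute. At least a constant times $m^{-2}$ of them have $N\le|k_i|\le2N$ for all $i$: this is clear when $N/M\to\infty$, and for $M=N$ we use $k_1=k_2=(N,0,0)$. Define $A>0$ by $A^3\Gamma=\eta$ and set $h=A\psi\Theta$. Thus $A^3m\asymp\eta N^2$, and
\begin{equation}\label{eq:param}
m=1,\ A\asymp\eta^{1/3}N^{2/3}\ \text{ if }p=\infty;\qquad m\asymp\lambda^{-3}\eta/N,\ A\asymp\lambda N\ \text{ if }p<3 .
\end{equation}

\paragraph{The linear evolution.}
Let $L_t=P_th$ and
\[
\mu(x)=m^{-1}\sum_{y\in(2\pi/M)\ZZ^3}(1+N|x-y|)^{-4},\qquad\text{so that }\|\mu\|_{L^1}\lesssim1,\quad m\mu\lesssim1 .
\]
For $l$ in the spectrum of $\psi$, the symbol $\chi(\xi)e^{-N^2t|\xi+l/N|^2}$ is $O(e^{-cN^2t})$ in $C^4$. It differs from its value for $l=0$ by $O(N^{-1}e^{-cN^2t})$ in $C^4$. Poisson summation therefore gives
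\begin{equation}\label{eq:L}
|L_t|+A|P_t\Theta|+N|L_t-A\psi P_t\Theta|\lesssim Ae^{-cN^2t}\,m\mu .
\end{equation}
In particular $\|h\|_{L^p}\lesssim Am^{1/p}$. With~\eqref{eq:param} this proves (i).

\paragraph{A pointwise majorant.}
The function $v=U-L$ solves $\LL v+(L+v)^3-L^3=-L^3$ with $v_0=0$. Since the cube is increasing, the maximum principle gives
\[
|U-L|\le G:=I(|L|^3).
\]
By~\eqref{eq:L}, $|L_t|^3\lesssim\eta N^2e^{-cN^2t}\mu$. On $\mathbb R^3$, the heat flow of $(1+|x|)^{-4}$ at time $\Lambda-1$ is at most $C\Lambda^{-3/2}(1+|x|/\sqrt\Lambda)^{-4}$. Summing over the lattice, we get $\|P_\sigma\mu\|_{L^\infty}\lesssim1+m^{-1}(1+N^2\sigma)^{-3/2}$. Hence, for all $t,\sigma\ge0$,
\begin{equation}\label{eq:G}
\|P_\sigma G_t\|_{L^1}\lesssim\eta,\qquad\|P_\sigma G_t\|_{L^\infty}\lesssim\eta+\frac\eta m\big(1+N^2(t+\sigma)\big)^{-3/2}.
\end{equation}

If $p=\infty$, then $G\lesssim\eta$ and $|L_t|\lesssim t^{-1/3}$. Together with (i), this gives (iii) and (iv).

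If $p<3$, then $\|U_t\|_{L^1}\lesssim Am+\eta\lesssim\lambda^{-2}$, while $|U_t|\le(2t)^{-1/2}$ by the maximum principle. Interpolation gives (iii), since $2\rho=18/5$. Moreover $\eta/m\lesssim N$, so~\eqref{eq:G} yields
\[
\|P_\sigma(U_t-L_t)\|_{L^p}\le\|P_\sigma G_t\|_{L^p}\lesssim\eta+\eta^{1/p}\big(N(1+N^2\sigma)^{-3/2}\big)^{1-1/p}.
\]
For $p>1$ we integrate this against $\sigma^{(1-1/p)/2}\,\mathrm d\sigma/\sigma$. By (B4), $\|U_t-L_t\|_{B^{s_p}_{p,1}}\lesssim\eta^{1/p}$. Together with (i), this proves (iv).

\paragraph{The value at time $\tau_N$.}
We have $|U^3-L^3|\le3(|L|+G)^2G$, and $P_{t-s}G_s\le G_t$ for $s\le t$. Therefore
\[
|U_t-L_t+I(L^3)_t|\le3G_t\int_0^t\big(\|L_s\|_{L^\infty}+\|G_s\|_{L^\infty}\big)^2\dd s .
\]
Take $t=\tau_N$. By~\eqref{eq:G}, $G_{\tau_N}\lesssim\eta(1+M^{-3/2})\lesssim\eta$. The integral is $O\big(A^2N^{-2}+\tau_N+(\eta/m)^2N^{-2}\big)$, which is $O(\lambda^2)$ for large $N$ by~\eqref{eq:param}. Also $L_{\tau_N}\to0$ uniformly, since $N^2\tau_N\ge N$. So (ii) follows once we show that
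\begin{equation}\label{eq:limit}
I(L^3)_{\tau_N}\longrightarrow\eta\psi^3\quad\text{uniformly as }N\to\infty .
\end{equation}

By~\eqref{eq:L} and the estimate leading to~\eqref{eq:G}, replacing $L_s^3$ by $\psi^3A^3(P_s\Theta)^3$ changes $I(L^3)_{\tau_N}$ by $O(1/N)$. The times $s\ge\tau_N/2$ contribute $O(A^3e^{-cN})$. Write
\[
A^3(P_s\Theta)^3=\sum_{k\in M\ZZ^3}\gamma_k(s)e^{ik\cdot x},\qquad|\gamma_k(s)|\lesssim\eta N^2e^{-cN^2s},\qquad\int_0^\infty\gamma_0(s)\dd s=\eta .
\]
For $s\le\tau_N/2$ and $k\ne0$ we have $\|P_{\tau_N-s}(\psi^3e^{ik\cdot x})\|_{L^\infty}\lesssim e^{-|k|^2/(8M)}$. So the nonzero modes contribute at most $C\sum_{n\in\ZZ^3\setminus\{0\}}e^{-M|n|^2/8}$, which tends to $0$. The zero mode contributes $\int_0^{\tau_N/2}\gamma_0(s)P_{\tau_N-s}(\psi^3)\dd s$, which tends to $\eta\psi^3$. This proves~\eqref{eq:limit} and the lemma.\qed

\end{document}
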